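\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\B{\mathfrak{B}}
\def\I{\mathcal{I}}
\def\diag{\mathrm{diag}}
\def\dist{\mathrm{dist}}

\begin{document}
\title[The fifth Painlev\'e equation near the origin]{A short proof of
Shimomura's theorem on the fifth Painlev\'e transcendents near the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimomura constructed a two-parameter family of solutions of complex power
type of the fifth Painlev\'e equation, each having two convergent expansions
near the origin. We give a short proof of this theorem that uses no
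isomonodromy theory. The function $(y+1)/(y-1)$ is a harmonic oscillator to
leading order. Variation of constants and one contraction express it as a
single convergent series, and both expansions of $y$ follow from the geometric
series. The same variables also give the monodromy data of these solutions.
\end{abstract}
\maketitle
\allowdisplaybreaks

\section{Introduction}\label{sc1}

Guzzetti's tables \cite{G} list the expansions of the sixth Painlev\'e
transcendents at a critical point together with their monodromy data.
Shimomura \cite{Sh} obtained results of this kind at $x=0$ for the fifth
Painlev\'e equation
\begin{align*}
\tag*{(V)}
\ddot y={}&\Bigl(\frac1{2y}+\frac1{y-1}\Bigr)\dot y^2
+\frac{(y-1)^2}{8}\Bigl((a+b)^2y-\frac{(a-b)^2}{y}\Bigr)\\
&+(1-c)xy-\frac{x^2y(y+1)}{2(y-1)} .
\end{align*}
Here a dot stands for $x\,d/dx$, and
$$
a=\theta_0-\theta_x,\qquad b=\theta_\infty,\qquad c=\theta_0+\theta_x,
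\qquad \theta_0,\theta_x,\theta_\infty\in\C .
$$
His main theorem \cite[Theorem 2.1]{Sh} provides a two-parameter family of
solutions of complex power type. Each of them has one convergent expansion
where $\rho x^\sigma$ is small and another where $\rho x^\sigma$ is large.

The leading asymptotics and their relation to monodromy are due to Jimbo
\cite{J} and to Andreev and Kitaev \cite{AK}. Convergent local families were
found earlier by Kimura \cite{K}, Takano \cite{T} and Shimomura \cite{S1}. The
proof in \cite{Sh} solves the matrix Schlesinger equation by iteration, relies
on \cite{S2} for the convergence estimates, and recovers $y$ as a quotient of
four series. Later Lisovyy, Nagoya and Roussillon \cite{LNR} expanded the
$\tau$-function for generic monodromy by means of a Fredholm determinant.
Gontsov and Goryuchkina \cite{GG} gave a general criterion for the convergence
of a formal solution in powers of $x$ and $x^\sigma$ when $\sigma$ is purely
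imaginary.

Our proof starts from the function $w=(y+1)/(y-1)$. If the last two terms of
(V) are dropped, then $w$ obeys the linear equation $\ddot w=s^2w+ab$, where
$s$ is a constant of integration. We take the frequency $s$ and the phase
$\phi$ of this oscillator as new unknowns. The full equation then becomes a
Hamiltonian system whose perturbation term is linear in $x$, $xe^{\phi}$ and
$xe^{-\phi}$. One contraction solves it, whether $\rho x^\sigma$ is small,
large or neither, and both expansions follow from $y=1+2/(w-1)$.

Several ingredients are known. Termwise integration in normed rings of such
series is used in \cite{S2, Sh}, and Banach spaces of series in \cite{GG}. For
$a=b=0$ our change of variables reduces to the $\tanh^2$ representation of
\cite[Theorem 2.2]{Sh}. In general it amounts to using the known leading term
of $y$ (cf.\ \cite[\S 7.1]{Sh}) as an exact substitution. In terms of residue
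matrices, $s$ and $\phi$ are analogues of the polygon coordinates of
\cite{KM}, which appear for the sixth equation in \cite{N}.

Section \ref{sc2} contains the statements. The main theorem is proved in
Sections \ref{sc3} and \ref{sc4}, which quote nothing from the literature.
Sections \ref{sc5}--\ref{sc7} are needed only for its companion
\cite[Theorem 2.13]{Sh} on the monodromy data. There we use the two limiting
systems of \cite{J}, but we pass to the limit only for imaginary $\sigma$,
where Gronwall's inequality suffices. The degenerate one-parameter families of
\cite{Sh} are not treated. Results of \cite{Sh} are numbered as in its arXiv
version.

Our notation is as follows:

(1) $I$ is the identity matrix and $J=\diag[1,-1]$;

(2) $\mathcal R$ is the universal covering of $\C\setminus\{0\}$;

(3) $\Q_\theta=\Q[\theta_0,\theta_x,\theta_\infty]$;

(4) $\xi=\rho x^\sigma$.

\section{Main results}\label{sc2}
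\subsection{Solutions near $x=0$}\label{ssc2.1}

Put $\Sigma_*=(-\infty,-1]\cup\{0\}\cup[1,\infty)$. We fix a bounded domain
$\Sigma_0\subset\C$ such that $\dist(\Sigma_0,\Sigma_*)>0$ and
\begin{equation}\label{2.1}
(\sigma^2-a^2)(\sigma^2-b^2)(\sigma^2-c^2)\ne0
\quad\text{on the closure of }\Sigma_0 .
\end{equation}
For $0<\varepsilon<1$ define three open sets of points
$(\sigma,\rho,x)\in\Sigma_0\times(\C\setminus\{0\})\times\mathcal R$ by
$$
\Omega(\varepsilon):\ |x\xi|<\varepsilon,\ |x\xi^{-1}|<\varepsilon;
\qquad
\Omega^\pm(\varepsilon):\ |\xi^{\pm1}|<\varepsilon,\
|x\xi^{\mp1}|<\varepsilon .
$$
Then $\Omega^\pm(\varepsilon)\subset\Omega(\varepsilon)$. The fibre of each
set over $(\sigma,\rho)$ is an intersection of two half-planes in the variable
$\log x$, and so it is connected. The fibre of $\Omega^+(\varepsilon)$ is
nonempty if $\sigma\notin(-1,0)$, and that of $\Omega^-(\varepsilon)$ is
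nonempty if $\sigma\notin(0,1)$. Set
$$
\kappa(\sigma)
=\frac{4\sigma^2(\theta_0+\theta_x-\sigma)}
{(\sigma+\theta_\infty)(\theta_0^2-(\sigma+\theta_x)^2)}
=\frac{4\sigma^2(\sigma-c)}{(\sigma-a)(\sigma+b)(\sigma+c)} .
$$

\begin{thm}\label{thm2.1}
There exist $\varepsilon_0>0$, depending only on $\Sigma_0$ and
$(\theta_0,\theta_x,\theta_\infty)$, and a family $y(\sigma,\rho,x)$ of
solutions of $(\mathrm V)$, meromorphic in $\Omega(\varepsilon_0)$, for which
the following hold.

$(\mathrm i)$ The function $y$ is holomorphic in
$\Omega^+(\varepsilon_0)\cup\Omega^-(\varepsilon_0)$.

$(\mathrm{ii})$ In $\Omega^\pm(\varepsilon_0)$ it is the sum of an absolutely
convergent series
$$
y=1+\kappa(\pm\sigma)\xi^{\pm1}+\sum_{j\ge2}g^\pm_j(\sigma)\xi^{\pm j}
+\sum_{n\ge1}x^n\sum_{j\ge0}g^\pm_{jn}(\sigma)\xi^{\pm(j-n)}
$$
with $g_j^\pm,\,g^\pm_{jn}\in\Q_\theta(\sigma)$.

$(\mathrm{iii})$ The function $w=(y+1)/(y-1)$ is holomorphic in the whole of
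$\Omega(\varepsilon_0)$, where it is the sum of an absolutely convergent
series
\begin{equation}\label{2.2}
w=\frac{2\xi^{-1}}{\kappa(\sigma)}-\frac{ab}{\sigma^2}
+\frac{2\xi}{\kappa(-\sigma)}
+\sum_{n\ge1}x^n\sum_{|m|\le n+1}w_{nm}(\sigma)\xi^m
\end{equation}
with $w_{nm}\in\Q_\theta(\sigma)$.
\end{thm}

\begin{rem}
Apart from (iii), this is \cite[Theorem 2.1 and Remark 2.3]{Sh}. Assertion
(iii) shows in addition that $y$ has no $1$-points in $\Omega(\varepsilon_0)$.
If $w_0$ is the sum of the first three terms of \eqref{2.2} and $|\xi|^{\pm1}$
are bounded, it gives
$$
y=\frac{w_0+1+O(x)}{w_0-1+O(x)} .
$$
In the notation of \cite[\S 7.1]{Sh}, the functions
$2\sigma^2(\sigma^2-c^2)(w_0\pm1)$ are $\Phi_1\Phi_2$ and $\Psi_1\Psi_2$. Thus
we obtain the first of the two cancellations left open in
\cite[Remark 2.4]{Sh}.
\end{rem}

\subsection{Monodromy data}\label{ssc2.2}

Consider the system
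\begin{equation}\label{2.3}
\frac{dY}{d\lambda}
=\Bigl(\frac{A_0}{\lambda}+\frac{A_x}{\lambda-x}+\frac J2\Bigr)Y
\end{equation}
under the conditions

(A) $A_\iota$ has the eigenvalues $\pm\theta_\iota/2$ for $\iota=0,x$;

(B) $(A_0+A_x)_{11}=-b/2$.

\noindent
Let $Y$ be the solution with
\begin{equation}\label{2.4}
Y=(I+O(\lambda^{-1}))e^{\lambda J/2}\lambda^{-bJ/2},\qquad
\lambda\to\infty,\quad -\pi/2<\arg\lambda<3\pi/2 .
\end{equation}
For $|\lambda|>|x|$ it depends holomorphically on $(A_0,A_x,x)$, the value
$x=0$ included (see \cite{Si}). A positive loop around $\lambda=\iota$ takes
$Y$ to $YM_\iota$. When $\arg x=0$, the two loops approach $0$ and $x$ through
the half-plane $0<\arg\lambda<\pi$; for other $x\in\mathcal R$ they are
deformed continuously.

Monodromy data are attached to a solution of (V) by the following
correspondence of Jimbo and Miwa \cite[Appendix C]{JM}. The Schlesinger
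equation
\begin{equation}\label{2.5}
\dot A_0=[A_x,A_0],\qquad \dot A_x=[A_0,A_x]+\frac x2[J,A_x]
\end{equation}
preserves (A), (B), $M_0$ and $M_x$. For a solution of \eqref{2.5} with (A)
and (B), the function
\begin{equation}\label{2.6}
y=\frac{(A_x)_{12}\,((A_0)_{11}+\theta_0/2)}
{(A_0)_{12}\,((A_x)_{11}+\theta_x/2)},
\end{equation}
wherever it is defined and different from $0$ and $1$, satisfies (V) and
$$
\dot y=xy-(2(A_0)_{11}-\theta_0)(y-1)^2
-\tfrac12(y-1)\bigl((a+b)(y-1)-2c\bigr).
$$
For $w=(y+1)/(y-1)$ the last relation reads
\begin{equation}\label{2.7}
\dot w+\frac x2(w^2-1)+cw=4(A_0)_{11}+b .
\end{equation}

\begin{thm}\label{thm2.2}
Let $\theta_0,\theta_x\notin\Z$. Then $y(\sigma,\rho,x)$ comes, through
\eqref{2.6}, from a solution of \eqref{2.5} whose monodromy matrices are
$$
M_\iota=(C_\iota DC_\infty)^{-1}e^{\pi i\theta_\iota J}\,C_\iota DC_\infty
\qquad(\iota=0,x).
$$
Here $D=\diag[1,\,2\rho/(\sigma+b)]$,
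$$
C_\infty=\begin{pmatrix}
-\dfrac{e^{-\pi i(\sigma+b)/2}\Gamma(-\sigma)}{\Gamma(1-\frac{\sigma-b}2)}&
-\dfrac{\Gamma(-\sigma)}{\Gamma(1-\frac{\sigma+b}2)}\\[0.4cm]
-\dfrac{e^{\pi i(\sigma-b)/2}\Gamma(\sigma)}{\Gamma(\frac{\sigma+b}2)}&
\dfrac{\Gamma(\sigma)}{\Gamma(\frac{\sigma-b}2)}
\end{pmatrix},
$$
and $C_\iota$ has the columns $\mathbf c_\iota(\sigma)$,
$\mathbf c_\iota(-\sigma)$, where
$$
\mathbf c_0(\sigma)=\begin{pmatrix}
\dfrac{e^{\pi i(\sigma-a)/2}\Gamma(1-\sigma)\Gamma(-\theta_0)}
{\Gamma(-\frac{\sigma+c}2)\Gamma(1-\frac{\sigma+a}2)}\\[0.4cm]
\dfrac{e^{\pi i(\sigma+c)/2}\Gamma(1-\sigma)\Gamma(\theta_0)}
{\Gamma(-\frac{\sigma-a}2)\Gamma(1-\frac{\sigma-c}2)}
\end{pmatrix},
\quad
\mathbf c_x(\sigma)=\begin{pmatrix}
\dfrac{\Gamma(1-\sigma)\Gamma(-1-\theta_x)}
{\Gamma(-\frac{\sigma+c}2)\Gamma(-\frac{\sigma-a}2)}\\[0.4cm]
\dfrac{\Gamma(1-\sigma)\Gamma(1+\theta_x)}
{\Gamma(1-\frac{\sigma-c}2)\Gamma(1-\frac{\sigma+a}2)}
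\end{pmatrix}.
$$
\end{thm}

\section{Solutions of a Hamiltonian system}\label{sc3}

For $s\ne0$ put $k(s)=(s+a)(s-b)/(2s^2)$ and
$$
W=k(s)e^\phi+k(-s)e^{-\phi}-\frac{ab}{s^2},\qquad
P=sW_\phi,\qquad Z=\frac12(P+cW).
$$
The subscripts $s$ and $\phi$ denote partial derivatives. The Hamiltonian
$s^2/2-xZ$ gives the system
\begin{equation}\label{3.1}
\dot s=xZ_\phi,\qquad \dot\phi=s-xZ_s .
\end{equation}

\begin{lem}\label{lem3.1}
Let $w$ and $p$ be the values of $W$ and $P$ along a solution of \eqref{3.1}.
Then
\begin{equation}\label{3.2}
\dot w=p-\frac x2(w^2-1),
\end{equation}
and $y=(w+1)/(w-1)$ satisfies $(\mathrm V)$ wherever $w\ne\pm1$.
\end{lem}

\begin{proof}
The substitution $y=(w+1)/(w-1)$ turns (V) into
\begin{equation}\label{3.3}
(w^2-1)\ddot w+(aw+b)(bw+a)
=w\dot w^2+(w^2-1)^2\Bigl(\frac{x^2}4w+\frac{c-1}2x\Bigr).
\end{equation}
Since $W_\phi^2=(W+ab/s^2)^2-4k(s)k(-s)$ and $W_{\phi\phi}=W+ab/s^2$, we have
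\begin{equation}\label{3.4}
P^2=s^2(W^2-1)+2abW+a^2+b^2,\qquad sP_\phi=s^2W+ab .
\end{equation}
Differentiating the first identity in $s$ and using the second, we get
$PP_s=s(W^2-1)+sP_\phi W_s$, that is,
$$
W_\phi P_s-W_sP_\phi=W^2-1 .
$$
Along a solution of \eqref{3.1} any function $f(s,\phi)$ satisfies
$\dot f=sf_\phi-x(f_\phi Z_s-f_sZ_\phi)$. Taking $f=W$ gives \eqref{3.2}, and
taking $f=P$ gives $\dot p=s^2w+ab+\frac12cx(w^2-1)$. Hence
$$
\ddot w=s^2w+ab+\frac{c-1}2x(w^2-1)-xw\dot w .
$$
By \eqref{3.4} and \eqref{3.2},
\begin{align*}
(w^2-1)(s^2w+ab)&+(aw+b)(bw+a)=wp^2\\
&=w\dot w^2+xw\dot w(w^2-1)+\frac{x^2}4w(w^2-1)^2 .
\end{align*}
The last two formulas together give \eqref{3.3}.
\end{proof}

To solve \eqref{3.1}, let $\B$ be the Banach algebra of formal series
$$
f=\sum_{n\ge0}\sum_{|m|\le n}f_{nm}(\sigma)x^n\xi^m,\qquad
\|f\|:=\sum_{n,m}\varepsilon^n\sup_{\Sigma_0}|f_{nm}|<\infty,
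$$
with $f_{nm}$ holomorphic in $\Sigma_0$. Let $\B_0$ be the closed ideal
defined by $f_{00}=0$. In $\Omega(\varepsilon)$ we have $|x|<\varepsilon$, so
$|x^n\xi^m|\le\varepsilon^n$ for $|m|\le n$. Hence each $f\in\B$ converges
there absolutely and uniformly to a holomorphic function, and $|f|\le\|f\|$.

For $n\ge1$ and $|m|\le n$ we have
$$
|n+m\sigma|\ge\delta:=\min\{1,\dist(\Sigma_0,\Sigma_*)\},
$$
because $-n/m\in\Sigma_*$ if $m\ne0$. Dividing $f_{nm}$ by $n+m\sigma$
therefore defines an operator $\I:\B_0\to\B_0$ of norm at most $1/\delta$, and
$x(d/dx)\I f=f$ in $\Omega(\varepsilon)$.

We seek a solution of the form
\begin{equation}\label{3.5}
s=\sigma+u,\qquad e^\phi=q\,\xi e^v,\qquad q=\frac{\sigma-c}{\sigma+c},
\qquad u,v\in\B_0 .
\end{equation}
The factor $q$ serves only to match the normalisation of $\rho$ in \cite{Sh};
by \eqref{2.1}, $q^{\pm1}$ are bounded. Fix $r>0$ such that the closed
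$2r$-neighbourhood of $\Sigma_0$ contains none of the points
$0,\pm a,\pm b,\pm c$. Call $h=\sum_{j=-1}^1h_j(s)e^{j\phi}$
\emph{admissible} if the $h_j$ are rational functions with no finite poles
other than these points. The functions $W$, $Z_\phi$ and $Z_s$ are admissible.
For admissible $h$, substitution of \eqref{3.5} gives
\begin{equation}\label{3.6}
xh=\sum_{j=-1}^1x\xi^j\,q^j\,h_j(\sigma+u)\,e^{jv}.
\end{equation}
By Cauchy's estimates the $l$th Taylor coefficient of $h_j$ at $\sigma$ is
$O((2r)^{-l})$, uniformly in $\Sigma_0$. So on the ball $\|u\|,\|v\|\le r$ the
$\B$-valued maps $h_j(\sigma+u)e^{jv}$ are bounded and Lipschitz, with
constants independent of $\varepsilon$. Since $\|x\xi^j\|=\varepsilon$, the
map $(u,v)\mapsto xh$ sends this ball into $\B_0$, and both its bound and its
Lipschitz constant are $O(\varepsilon)$.

\begin{prop}\label{prop3.2}
For some $\varepsilon\in(0,1)$, depending only on $\Sigma_0$ and $(a,b,c)$,
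there are $u,v\in\B_0$ with $\|u\|,\|v\|\le r$ such that \eqref{3.5} solves
\eqref{3.1} in $\Omega(\varepsilon)$. The coefficients of $u$ and $v$ belong
to $\Q_\theta(\sigma)$ and do not depend on the choice of $\Sigma_0$.
\end{prop}

\begin{proof}
Put $F=xZ_\phi$ and $G=xZ_s$, regarded as functions of $(u,v)$. System
\eqref{3.1} reads $\dot u=F$, $\dot v=u-G$, so it is solved by any fixed point
of
$$
(u,v)\longmapsto\bigl(\I F,\ \I(\I F-G)\bigr).
$$
On the ball above this map has bound and Lipschitz constant $O(\varepsilon)$.
For small $\varepsilon$ it is thus a contraction of the ball into itself, and
has a fixed point. By \eqref{3.6}, the coefficients of $x^n\xi^m$ in $F$ and
$G$ are polynomials over $\Q_\theta(\sigma)$ in the $u_{n'm'}$, $v_{n'm'}$
with $n'<n$. The last assertion follows by induction on $n$.
\end{proof}

\section{Proof of Theorem \ref{thm2.1}}\label{sc4}

Take the solution of Proposition \ref{prop3.2} and put $w=W(s,\phi)$. By
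\eqref{3.6}, $xw$ belongs to $\B_0$ and has coefficients in
$\Q_\theta(\sigma)$. Its terms with $n=1$ are found by setting $u=v=0$. Since
$k(-\sigma)/q=2/\kappa(\sigma)$ and $k(\sigma)q=2/\kappa(-\sigma)$, we obtain
\eqref{2.2} in $\Omega(\varepsilon)$, with
$\sum\varepsilon^n\sup|w_{nm}|<\infty$.

Now set $y=1+2/(w-1)$. By \eqref{2.2},
$$
\tfrac12\kappa(\sigma)\,\xi\,(w-1)=1+R,
$$
where $R$ is made up of the monomials
$x^n\xi^{m+1}=(x\xi^{-1})^n\xi^{n+m+1}$ with $n+m+1\ge0$. Thus $R$ is a power
series in $x\xi^{-1}$ and $\xi$ without constant term. If
$\varepsilon_0\le\varepsilon$, each of its monomials has modulus at most
$(\varepsilon_0/\varepsilon)\varepsilon^n$ in $\Omega^+(\varepsilon_0)$. By
\eqref{2.1}, $\kappa(\pm\sigma)$ and their reciprocals are bounded in
$\Sigma_0$. Hence, for small $\varepsilon_0$, the moduli of the terms of $R$
have sum at most $1/2$ throughout $\Omega^+(\varepsilon_0)$. There
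$$
y=1+\kappa(\sigma)\,\xi\,(1-R+R^2-\cdots)
$$
is holomorphic, and expanding the powers of $R$ gives the series in (ii). The
same argument, with $\xi^{-1}$ and $\kappa(-\sigma)$ in place of $\xi$ and
$\kappa(\sigma)$, applies in $\Omega^-(\varepsilon_0)$.

For small $\varepsilon_0$ we have $0<|y-1|<1$, and so $w\ne\pm1$, in
$\Omega^\pm(\varepsilon_0)$. Every fibre of $\Omega(\varepsilon_0)$ is
connected and meets one of these two sets. Therefore $y$ is meromorphic in
$\Omega(\varepsilon_0)$, and it solves (V) for every $(\sigma,\rho)$ by Lemma
\ref{lem3.1}. \qed

\section{A solution of the Schlesinger equation}\label{sc5}

We use the parametrisation of the limiting residue matrices in \cite{J} and
\cite[Lemma 4.1]{Sh}, with the variables $s$ and $\phi$ in place of constants.
Define $N_\iota=N_\iota(s)$ by
\begin{equation}\label{5.1}
\begin{split}
N_0+\frac{\theta_0}2I&=\frac1{4s}\binom{s+a}{s-a}\bigl(s+c,\ \ c-s\bigr),\\
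N_x+\frac{\theta_x}2I&=\frac1{4s}\binom{1}{-1}
\bigl((s-a)(s+c),\ \ (s+a)(s-c)\bigr).
\end{split}
\end{equation}
The right-hand sides are singular and have the traces $\theta_0$ and
$\theta_x$. So $N_\iota$ has the eigenvalues $\pm\theta_\iota/2$. Moreover
$N_0+N_x=sJ/2$. Put $\tau=e^\phi$ and
$$
T(s)=\begin{pmatrix}\frac{s-b}2&-1\\[0.1cm]\frac{s+b}2&1\end{pmatrix},\qquad
Q=T(s)\,\diag\Bigl[\frac{2(s+c)\tau}{(s+b)(s-c)},\,1\Bigr],\qquad
L_\iota=QN_\iota Q^{-1}.
$$
Then
$$
L_0+L_x=\Lambda(s):=T(s)\frac{sJ}2T(s)^{-1}
=\frac12\begin{pmatrix}-b&s-b\\ s+b&b\end{pmatrix},
$$
so $(L_0,L_x)$ satisfies (A) and (B).

\begin{lem}\label{lem5.1}
Let $(s,\phi)$ be as in Proposition $\ref{prop3.2}$. There is $\chi\in\B_0$
such that the matrices $A_\iota=EL_\iota E^{-1}$, $E=\diag[e^\chi,1]$, solve
\eqref{2.5} in $\Omega(\varepsilon)$ and yield $y(\sigma,\rho,x)$ through
\eqref{2.6}.
\end{lem}

\begin{proof}
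Write $\mu=(s-b)/(s+b)$. By \eqref{5.1}, the first rows of $L_0+\theta_0I/2$
and $L_x+\theta_xI/2$ are
\begin{gather*}
\frac{(s+c)k(s)-(s-c)k(-s)\tau^{-1}}4\,\bigl(1+\tau,\ \ 1-\mu\tau\bigr),\\
\frac{(s-b)(s+c)+(s+b)(s-c)\tau^{-1}}{8s^2}\,
\bigl(s-a-(s+a)\tau,\ \ s-a+(s+a)\mu\tau\bigr).
\end{gather*}
Hence the quotient \eqref{2.6} formed from $(L_0,L_x)$ is
$$
\frac{(1+\tau)\bigl((s-a)(s+b)+(s+a)(s-b)\tau\bigr)}
{\bigl(s+b-(s-b)\tau\bigr)\bigl(s-a-(s+a)\tau\bigr)}
=\frac{2s^2\tau(W+1)}{2s^2\tau(W-1)}=y(\sigma,\rho,x).
$$
From $k(s)-k(-s)=(a-b)/s$ and $k(s)+k(-s)=1-ab/s^2$ we also get
$4(L_0)_{11}+b=P+cW$. By \eqref{3.2}, this says that \eqref{2.7} holds with
$L_0$ in place of $A_0$.

Fix $(\sigma,\rho)$. In the fibre of
$\Omega^+(\varepsilon_0)\cup\Omega^-(\varepsilon_0)$ choose $x_0$ with $|\xi|$
so small or so large that the four entries of the above rows are nonzero. Let
$(A_0,A_x)$ be the local solution of \eqref{2.5} that equals $(L_0,L_x)$ at
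$x_0$. By \eqref{2.7}, the corresponding solution of (V) has the same value
and derivative at $x_0$ as $y(\sigma,\rho,x)$. So the two coincide.

We compare the pairs $(A_0,A_x)$ and $(L_0,L_x)$ near $x_0$. Their diagonal
entries agree by \eqref{2.7}, (A) and (B). The ratio of the two $(1,2)$-entries
is the same for both pairs by \eqref{2.6}, and
$(A_\iota)_{12}(A_\iota)_{21}=(L_\iota)_{12}(L_\iota)_{21}$ by (A). Thus
$A_\iota=EL_\iota E^{-1}$ for some function $\chi$. The $(1,2)$-entry of
$\dot A_0+\dot A_x=\frac x2[J,A_x]$ now gives
$$
\dot\chi=xh,\qquad h=\frac{2(L_x)_{12}-Z_\phi}{s-b},
$$
and $h$ is admissible. Conjugation by a constant diagonal matrix preserves
\eqref{2.5} and \eqref{2.6}, so we may take $\chi=\I(xh)\in\B_0$. Equation
\eqref{2.5} then holds in the whole fibre of $\Omega(\varepsilon)$ by the
identity theorem.
\end{proof}

\section{Connection formulas for the two limiting systems}\label{sc6}

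From now on $\theta_0,\theta_x\notin\Z$, and $N_\iota$, $T$, $\Lambda$ are
evaluated at $s=\sigma\in\Sigma_0$; note that $\sigma\notin\Z$. Let $\hat Y$
and $\Psi$ be the solutions of
$$
\frac{d\hat Y}{d\lambda}=\Bigl(\frac\Lambda\lambda+\frac J2\Bigr)\hat Y,
\qquad
\frac{d\Psi}{dz}=\Bigl(\frac{N_0}z+\frac{N_x}{z-1}\Bigr)\Psi
$$
normalised, respectively, by \eqref{2.4} and by
$\Psi=(I+O(z^{-1}))z^{\sigma J/2}$ as $z\to\infty$, $0<\arg z<\pi$. We write
$[\zeta^\nu]$ for $\zeta^\nu$ times a convergent power series in $\zeta$ with
constant term $1$.

\begin{lem}\label{lem6.1}
$(1)$ $\hat Y=T(I+O(\lambda))\lambda^{\sigma J/2}C_\infty$ as $\lambda\to0$.

$(2)$ The matrices $C_0$ and $C_x$ are invertible, and the monodromy matrices
of $\Psi$ at $z=0$ and $z=1$ are $C_0^{-1}e^{\pi i\theta_0J}C_0$ and
$C_x^{-1}e^{\pi i\theta_xJ}C_x$.
\end{lem}

\begin{proof}
(1) Since $\sigma\notin\Z$, the formula holds with some invertible matrix $C$
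in place of $C_\infty$. The first row of $\hat Y$ is then
$\bigl(\frac{\sigma-b}2[\lambda^{\sigma/2}],\,-[\lambda^{-\sigma/2}]\bigr)C$.
Its entries solve
$$
(\lambda\,d/d\lambda)^2f
=\tfrac14\bigl(\lambda^2+2(1-b)\lambda+\sigma^2\bigr)f,
$$
and in the sector of \eqref{2.4} they behave like
$e^{\lambda/2}\lambda^{-b/2}$ and
$\frac{b-\sigma}2e^{-\lambda/2}\lambda^{b/2-1}$. Each is recessive in a part
of this sector. Hence they are
$e^{-\pi ib/2}V_{-b/2}(e^{-\pi i}\lambda)$ and
$\frac{b-\sigma}2V_{b/2-1}(\lambda)$, where
$V_\nu(\zeta)\sim e^{-\zeta/2}\zeta^\nu$ is $\zeta^{-1/2}$ times the Whittaker
function with the indices $\nu+1/2$, $\sigma/2$. The classical formula
\cite[13.1.3, 13.1.33]{AS}
$$
V_\nu(\zeta)=\frac{\Gamma(-\sigma)}{\Gamma(-\sigma/2-\nu)}[\zeta^{\sigma/2}]
+\frac{\Gamma(\sigma)}{\Gamma(\sigma/2-\nu)}[\zeta^{-\sigma/2}]
$$
now gives $C=C_\infty$.

(2) Put $\alpha=-(\sigma+c)/2$, $\beta=(\sigma-c)/2$, $\gamma=1-\theta_0$, and
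$$
\Phi=z^{\theta_0/2}(z-1)^{\theta_x/2}\Psi,\qquad f=(1,1)\Phi .
$$
By \eqref{5.1}, $zf'=-(\alpha,\beta)\Phi$ and
$(zf')'=\theta_0f'+(\theta_xzf'-\alpha\beta f)/(z-1)$. The latter is the
hypergeometric equation with the parameters $\alpha,\beta,\gamma$. By the
normalisation at infinity, the first entry of $f$ is
$$
f_1=z^{-\alpha}\,{}_2F_1(\alpha,\alpha-\gamma+1;\alpha-\beta+1;z^{-1}).
$$
The second is obtained by changing the sign of $\sigma$, and the two are
linearly independent. In the upper half-plane, Kummer's relations
\cite[15.3.6, 15.3.7]{AS} state that
\begin{align*}
\frac{f_1}{\Gamma(\alpha-\beta+1)}
&=\frac{e^{\pi i(\gamma-\alpha-1)}\Gamma(\gamma-1)}
{\Gamma(\alpha)\Gamma(\gamma-\beta)}[z^{1-\gamma}]
+\frac{e^{-\pi i\alpha}\Gamma(1-\gamma)}
{\Gamma(\alpha-\gamma+1)\Gamma(1-\beta)}[z^0]\\
&=\frac{\Gamma(\alpha+\beta-\gamma)\,[(z-1)^{\gamma-\alpha-\beta}]}
{\Gamma(\alpha)\Gamma(\alpha-\gamma+1)}
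+\frac{\Gamma(\gamma-\alpha-\beta)\,[(z-1)^0]}
{\Gamma(1-\beta)\Gamma(\gamma-\beta)} .
\end{align*}
In other words,
$$
f=\bigl([z^{\theta_0}],\,[z^0]\bigr)C_0
=\bigl([(z-1)^{1+\theta_x}],\,[(z-1)^0]\bigr)C_x .
$$
So $C_0$ and $C_x$ are invertible, and the row $(1,1)\Psi$ has the stated
monodromy. As its entries are linearly independent, this is the monodromy of
$\Psi$.
\end{proof}

\section{Proof of Theorem \ref{thm2.2}}\label{sc7}

Take $(A_0,A_x)$ from Lemma \ref{lem5.1}. Both sides of the asserted formula
are independent of $x$ and holomorphic in $\sigma$. The complement of
$\Sigma_*\cup\{\pm a,\pm b,\pm c\}$ is connected, so we may enlarge $\Sigma_0$
until it meets the imaginary axis. This may decrease $\varepsilon$, but it
does not change the series $u$, $v$, $\chi$. By the identity theorem it is
therefore enough to treat $\sigma\in i\R$.

Let $x\to+0$ through the sequence $x=e^{-4\pi n/|\sigma|}$, on which
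$x^{\sigma/2}=1$ and $\xi=\rho$. Then $u,v,\chi=O(x)$, and so
$$
A_\iota=TD^{-1}N_\iota DT^{-1}+O(x),\qquad A_0+A_x=\Lambda+O(x).
$$
In particular $Y\to\hat Y$ at $\lambda=i$. Put
$\tilde Y=TD^{-1}\Psi(\lambda/x)DC_\infty$ and consider the segment
$\lambda=it$, $x\le t\le1$. Since $\sigma$ is imaginary, $\hat Y^{\pm1}$ and
$\tilde Y^{\pm1}$ are bounded on it, uniformly in $x$. By Lemma
\ref{lem6.1}\,(1), at $t=\sqrt x$ both $\hat Y$ and $\tilde Y$ equal
$T\lambda^{\sigma J/2}C_\infty+O(\sqrt x)$.

For $\sqrt x\le t\le1$ the coefficient of \eqref{2.3} differs from that of the
system for $\hat Y$ by $O(x/t^2)$. For $x\le t\le\sqrt x$ it differs from that
of the system for $\tilde Y$ by $O(1)$. The integral of each difference over
its range is $O(\sqrt x)$. Gronwall's inequality, applied to $\hat Y^{-1}Y$ on
the first range and then to $\tilde Y^{-1}Y$ on the second, shows that
$$
Y|_{\lambda=ix}\longrightarrow TD^{-1}\Psi(i)DC_\infty .
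$$
In the variable $z=\lambda/x$, the coefficient of \eqref{2.3} tends to that of
the system for $TD^{-1}\Psi$, uniformly on fixed loops around $0$ and $1$
based at $z=i$. Hence the constant matrices $M_0$ and $M_x$ are the monodromy
matrices of $\Psi DC_\infty$, and Lemma \ref{lem6.1}\,(2) completes the proof.
\qed

\end{document}
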